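\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Volume and genus $g$ bridge numbers, by counting colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purcell and Zupan proved that for every $g$ there are hyperbolic knots of bounded volume whose genus $g$ bridge numbers tend to infinity. We give a short proof. The knots are lifts of torus knots to a cyclic branched cover of $S^3$. Their bridge numbers are estimated by counting homomorphisms to symmetric groups, and their volumes are controlled by a single manifold made of ten regular ideal tetrahedra. The resulting volume bound is linear in $g$, which is the best possible order.
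\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic volume limits many kinds of topological complexity. By work of J{\o}rgensen and Thurston (see~\cite{KR}), there is a constant $C>0$ such that the exterior of every hyperbolic knot $K\subset S^3$ has Heegaard genus at most $\vol(K)/C$, where $\vol(K)$ is the volume of $S^3-K$. Doll's genus $g$ bridge number $b_g(K)$ also measures the complexity of $K$ by means of Heegaard surfaces~\cite{Doll}, so one may ask whether volume limits it too. Purcell and Zupan showed that it does not.

\begin{theorem}[{\cite[Theorem~1.2]{PZ}}]\label{thm:main}
For every $g\geq 0$, there are a constant $V$ and hyperbolic knots $K_n\subset S^3$ such that $\vol(K_n)<V$ for all $n$, and $b_g(K_n)\to\infty$ as $n\to\infty$.
\end{theorem}

As they note, the case $g=0$ follows from work on twisted torus knots~\cite{BTZ, CFKNP}. For general $g$ they twist a knot along a knotted annulus, and their lower bound on $b_g$ is a theorem of Baker, Gordon, and Luecke~\cite{BGL}, which rests on thin position and graphs of intersection. To apply that theorem they need results on high distance bridge spheres, together with an analysis of essential surfaces in the exterior of a parent link that depends on~$g$.

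In this paper we replace all of this by a count. Let $K_{n,k}$ be the preimage of the $(n-1,n)$ torus knot in the $k$-fold cyclic cover of $S^3$ branched over an unknot that encircles two adjacent strands; see Definition~\ref{def:knots}. Let $v_3\approx 1.0149$ be the volume of a regular ideal tetrahedron.

\begin{theorem}\label{thm:precise}
There is an integer $c\geq 4$ such that for all $n\geq c$ and all odd $k\geq c$, the knot $K_{n,k}$ is hyperbolic, $\vol(K_{n,k})<10kv_3$, and
\[
b_g(K_{n,k})\ \geq\ (k-g)\,\frac{\log\big((n-4)!\big)}{2\log n}-2g
\qquad\text{for all } g\geq 0.
\]
\end{theorem}

This gives Theorem~\ref{thm:main} with $V=10v_3(g+c+1)$. Linear growth in $g$ cannot be improved: if $b_g(K)\geq 2$, then the exterior of $K$ has Heegaard genus greater than $g$, and so $\vol(K)>Cg$.

The idea is to count homomorphisms from the knot group to $S_n$ that take meridians to transpositions. Each handle of a bridge surface allows a factor of $n!$ in this count, while each bridge allows only $\binom n2$. The knot $K_{n,k}$ is made of $k$ tangles, and each of them supplies a factor of $(n-4)!$. When $k>g$, the number of bridges must therefore grow with $n$. The only substantial result that we quote in the proof is Thurston's hyperbolic Dehn filling theorem, with the accompanying decrease of volume.

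Several ingredients are known. Counting colorings is a standard way to bound the classical bridge number~\cite{Przytycki, CESY}, and the generating set in Lemma~\ref{lem:upper} appears in~\cite{BleilerJones}. Conjugating a representation on one piece of a manifold is a finite form of Thurston's bending construction; see~\cite{JohnsonMillson}. The parent manifold and its triangulation are due to Champanerkar, Futer, Kofman, Neumann, and Purcell~\cite{CFKNP}, who used them to bound volumes of twisted torus knots. Our contribution is to pass to cyclic covers, where the count detects $b_g$ for arbitrary $g$.

\section{Preliminaries}

A \emph{$(g,b)$-bridge splitting} of a knot $K$ is a decomposition $(S^3,K)=(H,\alpha)\cup_\Sigma(H',\beta)$, in which $H$ and $H'$ are genus $g$ handlebodies and each of $\alpha$ and $\beta$ consists of $b\geq 1$ simultaneously boundary parallel arcs. The least such $b$ is $b_g(K)$.

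A \emph{coloring} of $K$ in $S_n$ is a homomorphism $\pi_1(S^3-K)\to S_n$ taking meridians to transpositions. Let $h_n(K)$ be the number of colorings. By the Wirtinger presentation, colorings correspond bijectively to labelings of the arcs of a diagram by transpositions such that, at each crossing, the label of the overarc conjugates the label of one underarc to that of the other. The labels generate the image of the homomorphism.

\begin{lemma}\label{lem:upper}
If $K$ has a $(g,b)$-bridge splitting, then $h_n(K)\leq (n!)^g\binom n2^{b}$.
\end{lemma}

\begin{proof}
The pair $(H,\alpha)$ is a boundary connected sum of a genus $g$ handlebody and $b$ balls, each ball containing one unknotted arc. Thus $\pi_1(H-\alpha)$ is generated by $g$ elements together with $b$ meridians. The same description of $(H',\beta)$ shows that $\pi_1(\Sigma-K)$ surjects onto $\pi_1(H'-\beta)$. By van Kampen's theorem, $\pi_1(H-\alpha)$ surjects onto $\pi_1(S^3-K)$. A coloring is therefore determined by $g$ permutations and $b$ transpositions.
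\end{proof}

Consider a nonzero class $d\gamma$ in the first homology of a cusp torus, where $\gamma$ is primitive and $d\geq 1$. To \emph{fill} the cusp along $d\gamma$ is to attach a solid torus with meridian $\gamma$ and give its core cone angle $2\pi/d$. Ordinary Dehn filling is the case $d=1$.

\begin{theorem}[Thurston]\label{thm:Thurston}
Let $M$ be an orientable complete hyperbolic $3$-manifold of finite volume.
\begin{enumerate}
\item Each cusp of $M$ has a finite set of exceptional classes, such that filling any collection of cusps along nonexceptional classes gives a complete hyperbolic orbifold of finite volume.
\item A complete finite volume hyperbolic manifold obtained by ordinary Dehn filling of one or more cusps of $M$ has smaller volume than $M$.
\end{enumerate}
\end{theorem}

These are Theorems~5.8.2 and~6.5.6 of~\cite{Thurston}. For a detailed proof of (1) that includes orbifold fillings, see~\cite[Appendix~B]{BoileauPorti}.

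\section{Knot descriptions}

Let $T=\RR^2/\ZZ^2$, identified with $T\times\{0\}\subset T\times\RR$. Let $\kappa\subset T$ be the image of the horizontal axis, and let $\delta\subset T$ be the image of the segment $\{(t/2,t): -\frac14\leq t\leq\frac54\}$. Then $\delta$ is an embedded arc that crosses $\kappa$ twice in the same direction, as in Figure~\ref{fig:parent}, left. Define
\[
D=\delta\times[-1,1],\qquad A=\partial D,\qquad X=(T\times\RR)-(\kappa\cup A).
\]

For $n\geq 4$, fill the two ends of $T\times\RR$ along the slopes $(1,n-1)$ and $(1,n)$. These have intersection number one, so the result is $S^3$, with $T$ as a Heegaard torus. The curve $\kappa$ has slope $(1,0)$ and meets the two filling slopes $n-1$ and $n$ times. Hence it becomes an $(n-1,n)$ torus knot, which we call $J_n$. The curve $A$ bounds the disk $D$, so it is unknotted, and the cyclic covers of $S^3$ branched over $A$ are again $S^3$.

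\begin{definition}\label{def:knots}
For odd $k\geq 1$, let $K_{n,k}\subset S^3$ be the preimage of $J_n$ in the $k$-fold cyclic cover of $S^3$ branched over $A$.
\end{definition}

Cutting $(S^3,J_n)$ along $D$ gives a two-string tangle $\tau_n$. We draw it in a rectangle, with the two copies of $D$ at the bottom and top. Then $J_n$ is the braid-like closure of $\tau_n$ about the axis $A$, and $K_{n,k}$ is the closure of a stack of $k$ copies of $\tau_n$. Since $J_n$ crosses $D$ twice in the same direction, both strings of $\tau_n$ run from bottom to top. Since $J_n$ is connected, they exchange positions. As $k$ is odd, it follows that $K_{n,k}$ is a knot.

\begin{lemma}\label{lem:lower}
For $n\geq 4$ and odd $k\geq 1$, we have $h_n(K_{n,k})\geq\big((n-4)!\big)^k$.
\end{lemma}

\begin{proof}
We start with a classical coloring of $J_n$. The group of $J_n$ is $\langle x,y\mid x^{n-1}=y^n\rangle$, and $xy^{-1}$ is a meridian~\cite[Chapter~3]{BZ}. Send $x$ to the cycle $(1\;2\,\cdots\,n{-}1)$ and $y$ to the cycle $(1\;2\,\cdots\,n)$. This respects the relation and, composing from right to left, takes $xy^{-1}$ to $(1\;n)$. So it is a coloring. It is surjective, because $(1\;n)$ and $(1\;2\,\cdots\,n)$ generate $S_n$.

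This coloring labels the arcs of $\tau_n$ by transpositions that generate $S_n$, with the same ordered pair of labels $(s,t)$ at the bottom and at the top. Let $Z\leq S_n$ be the subgroup fixing every letter moved by $s$ or $t$. There are at most four such letters, so $|Z|\geq (n-4)!$.

Given $(z_1,\dots,z_k)\in Z^k$, label the $i$-th copy of $\tau_n$ in $K_{n,k}$ by conjugating all the labels of $\tau_n$ by $z_i$. The crossing relations still hold, and the labels at both ends of each copy are still $(s,t)$. Thus we obtain a coloring of $K_{n,k}$. If $z_i$ and $z_i'$ give the same labels on the $i$-th copy, then $z_i^{-1}z_i'$ commutes with a generating set of $S_n$, and so $z_i=z_i'$. Hence these $|Z|^k$ colorings are distinct.
\end{proof}

\begin{corollary}\label{cor:bridge}
For $n\geq 4$, odd $k\geq 1$, and $g\geq 0$,
\[
b_g(K_{n,k})\ \geq\ (k-g)\,\frac{\log\big((n-4)!\big)}{2\log n}-2g.
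\]
\end{corollary}

\begin{proof}
Put $b=b_g(K_{n,k})$. Lemmas~\ref{lem:upper} and~\ref{lem:lower}, with $n!\leq n^4(n-4)!$, give
\[
\big((n-4)!\big)^k\ \leq\ (n!)^g\,n^{2b}\ \leq\ \big((n-4)!\big)^g\,n^{4g+2b}.
\]
Now take logarithms.
\end{proof}

\section{Proof of the main theorem}

The one geometric fact needed about the construction is the following, which we verify in Section~\ref{sec:hyp}.

\begin{proposition}\label{prop:hyp}
The manifold $X$ has a complete hyperbolic structure of volume $10v_3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $\mu$ be a meridian of $A$. Fill three of the four cusps of $X$: the ends of $T\times\RR$ along $(1,n-1)$ and $(1,n)$, and the cusp of $A$ along $k\mu$. The result is the orbifold with underlying space $S^3-J_n$ and cone angle $2\pi/k$ along $A$. By Proposition~\ref{prop:hyp} and Theorem~\ref{thm:Thurston}(1), there is an integer $c\geq 4$ such that this orbifold is hyperbolic of finite volume whenever $n,k\geq c$. The manifold $S^3-K_{n,k}$ is a $k$-fold orbifold cover of it, so $K_{n,k}$ is hyperbolic.

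The preimage of $X$ in $S^3-K_{n,k}$ is an unbranched $k$-fold cover of $X$, and so has volume $10kv_3$. We recover $S^3-K_{n,k}$ from it by ordinary Dehn filling. Hence $\vol(K_{n,k})<10kv_3$ by Theorem~\ref{thm:Thurston}(2). The bound on $b_g$ is Corollary~\ref{cor:bridge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be whichever of $g+c$ and $g+c+1$ is odd, and set $K_n=K_{n,k}$ for $n\geq c$. These knots are hyperbolic, with volume less than $V=10v_3(g+c+1)$. Since $k>g$ and $\log\big((n-4)!\big)\sim n\log n$, Theorem~\ref{thm:precise} shows that $b_g(K_n)\to\infty$.
\end{proof}

\section{The parent manifold $X$ is hyperbolic}\label{sec:hyp}

We use the triangulation from \cite[Section~3]{CFKNP}, and include the argument to keep the paper self-contained.

\begin{figure}[ht]
\begin{tikzpicture}[scale=4, baseline={(0,0)}, font=\small]
  \draw[gray] (-.25,-.5) rectangle (.75,.5);
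  \draw[very thick] (-.25,0) -- (.75,0);
  \draw[thick,dashed] (-.125,-.25) -- (.25,.5);
  \draw[thick,dashed] (.25,-.5) -- (.625,.25);
  \fill (-.125,-.25) circle (.013);
  \fill (.625,.25) circle (.013);
  \node[above] at (.28,0) {$\kappa_1$};
  \node[above] at (-.14,0) {$\kappa_2$};
  \node[below] at (.64,0) {$\kappa_2$};
  \node[right] at (-.07,-.15) {$e_1$};
  \node[left] at (.15,.31) {$e_2$};
  \node[right] at (.35,-.31) {$e_2$};
  \node[left] at (.58,.17) {$e_3$};
\end{tikzpicture}
\hspace{.5in}
\begin{tikzpicture}[scale=1.7, baseline={(0,0)}, font=\small]
  \filldraw[fill=gray!25] (0:1) -- (30:1.732) -- (60:1) -- cycle;
  \filldraw[fill=gray!25] (180:1) -- (210:1.732) -- (240:1) -- cycle;
  \draw (0:1) -- (60:1) -- (120:1) -- (180:1) -- (240:1) -- (300:1) -- cycle;
  \node[below right] at (0:1) {$\kappa_1$};
  \node[above] at (60:1) {$a$};
  \node[above] at (120:1) {$\kappa_2$};
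  \node[above left] at (180:1) {$\kappa_1$};
  \node[below] at (240:1) {$a$};
  \node[below] at (300:1) {$\kappa_2$};
  \node[above] at (30:1.732) {$\kappa_2$};
  \node[below] at (210:1.732) {$\kappa_2$};
  \node at (30:.7) {$e_3$};
  \node at (90:.7) {$e_3$};
  \node at (150:.7) {$e_2$};
  \node at (210:.7) {$e_1$};
  \node at (270:.7) {$e_1$};
  \node at (330:.7) {$e_2$};
\end{tikzpicture}
\caption{Left: the curve $\kappa$ (solid) and the arc $\delta$ (dashed) on $T$. Right: the faces of the upper piece; parallel outer sides are identified by translation.}
\label{fig:parent}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
The two points of $\kappa\cap\delta$ divide $\kappa$ into arcs $\kappa_1,\kappa_2$ and divide $\delta$ into arcs $e_1,e_2,e_3$. Cut $X$ along $T$ and $D$. This gives an upper and a lower piece, which are mirror images. Opening the slit along $D$ identifies the upper piece with $T\times[0,\infty)$ minus three disjoint arcs in its boundary, namely $\kappa_1$, $\kappa_2$, and the upper half $a$ of $A$. Shrink each of these arcs to an ideal vertex.

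The boundary of the upper piece then has three faces, shown in Figure~\ref{fig:parent}, right. Two are the sides of the upper half of $D$, and each is an ideal triangle with edges $e_1,e_2,e_3$. The third is $T-(\kappa\cup\delta)$. This is the annulus $T-\kappa$ cut across $e_2$ and slit along $e_1$ and $e_3$, so it is an ideal hexagon in which each $e_i$ occurs twice. At each ideal vertex, two corners of triangles and two corners of the hexagon meet.

Cone the three faces to the end of $T\times[0,\infty)$, and do the same in the lower piece. The triangles give four ideal tetrahedra. The two hexagonal pyramids glue to form a bipyramid, which we cut into six tetrahedra around its axis. This is an ideal triangulation of $X$ with ten tetrahedra, and every edge has degree six:
\begin{itemize}
\item The axis lies in the six tetrahedra of the bipyramid.
\item Each $e_i$ occurs once in each of the four cones on triangles, and twice on the equator of the bipyramid. An equatorial edge lies in one tetrahedron of the bipyramid, so the degree is $4+2$.
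\item Each remaining edge joins an ideal vertex of one piece to the end of that piece. It receives one tetrahedron from each of two triangle corners, and two from each of two hexagon corners, so the degree is $2+4$.
\end{itemize}

Make all ten tetrahedra regular. Six regular ideal tetrahedra fit exactly around an edge, so this defines a hyperbolic structure on $X$, of volume $10v_3$. Truncate every tetrahedron symmetrically by small horoballs of the same size. The cross sections are congruent equilateral triangles, which match under the face gluings to form closed horospherical tori. Hence the structure is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL}
K.~L. Baker, C.~McA. Gordon, and J.~Luecke, \emph{Bridge number and integral Dehn surgery}, Algebr. Geom. Topol. \textbf{16} (2016), 1--40.

\bibitem{BleilerJones}
S.~A. Bleiler and A.~C. Jones, \emph{On two-generator satellite knots}, arXiv:math/9703206.

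\bibitem{BoileauPorti}
M.~Boileau and J.~Porti, \emph{Geometrization of $3$-orbifolds of cyclic type}, Ast\'erisque \textbf{272} (2001).

\bibitem{BTZ}
R.~S. Bowman, S.~Taylor, and A.~Zupan, \emph{Bridge spectra of twisted torus knots}, Int. Math. Res. Not. IMRN (2015), arXiv:1403.6504.

\bibitem{BZ}
G.~Burde and H.~Zieschang, \emph{Knots}, second ed., de Gruyter, Berlin, 2003.

\bibitem{CFKNP}
A.~Champanerkar, D.~Futer, I.~Kofman, W.~Neumann, and J.~S. Purcell, \emph{Volume bounds for generalized twisted torus links}, Math. Res. Lett. \textbf{18} (2011), 1097--1120.

\bibitem{CESY}
W.~E. Clark, M.~Elhamdadi, M.~Saito, and T.~Yeatman, \emph{Quandle colorings of knots and applications}, J. Knot Theory Ramifications \textbf{23} (2014), arXiv:1312.3307.

\bibitem{Doll}
H.~Doll, \emph{A generalized bridge number for links in $3$-manifolds}, Math. Ann. \textbf{294} (1992), 701--717.

\bibitem{JohnsonMillson}
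D.~Johnson and J.~J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math., vol.~67, Birkh\"auser, 1987, pp.~48--106.

\bibitem{KR}
T.~Kobayashi and Y.~Rieck, \emph{A linear bound on the tetrahedral number of manifolds of bounded volume (after J{\o}rgensen and Thurston)}, Contemp. Math. \textbf{560} (2011), 27--42.

\bibitem{Przytycki}
J.~H. Przytycki, \emph{$3$-coloring and other elementary invariants of knots}, Banach Center Publ. \textbf{42} (1998), 275--295.

\bibitem{PZ}
J.~S. Purcell and A.~Zupan, \emph{Independence of volume and genus $g$ bridge numbers}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1805--1818, arXiv:1512.03869.

\bibitem{Thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton University lecture notes, 1980.

\end{thebibliography}

\end{document}
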